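\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Dil}{\operatorname{Dil}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\hof}[1]{\| #1 \|_{\mathrm{Hof}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{Sharp H\"older-type inequalities for the $C^0$ distance}
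\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the $C^0$ norm of a Hamiltonian diffeomorphism by the geometric mean of its Hofer/spectral norm and the largest factor by which it stretches lengths or areas. This strengthens an inequality of Joksimovi\'c and Seyfaddini, and it is sharp in every dimension and for all values of the quantities involved. In particular, the exponent of the derivative in their inequality can be halved on surfaces, and cannot be lowered in any other dimension.

We also find the sharp inequalities for the $L^p$ norms of the derivative. In dimension $2n$ they exist exactly when $p>2n-1$. As an application, we obtain $C^0$ rigidity criteria for pseudo-rotations with arbitrary rotation numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a closed and connected symplectic manifold of dimension $2n$. A Hamiltonian diffeomorphism $\varphi$ with small Hofer norm $\hof{\varphi}$, or small spectral norm $\gamma(\varphi)$, may still move some points a long way. Joksimovi\'c and Seyfaddini \cite{JS} showed that it then has a large derivative:
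\begin{equation}\label{eq:JS}
d_{C^0}(\varphi,\Id)\le C\sqrt{\gamma(\varphi)}\;\|D\varphi\|.
\end{equation}
Their proof, which builds on an argument of Avila, Fayad, Le Calvez, Xu and Zhang for the disc \cite{AFLXZ}, rests on the fact that $\varphi$ cannot displace a ball of radius much larger than $\sqrt{\gamma(\varphi)}$. Chass\'e and Leclercq \cite{CL} later proved a Lagrangian version, again linear in the derivative.

For a function $S$ on a closed manifold, the Landau--Kolmogorov inequality gives $\|dS\|\le C\sqrt{\operatorname{osc}(S)\,\|S\|_{C^2}}$. Thinking of $S$ as a generating function, one is led to expect that $\|D\varphi\|$ belongs under the square root in \eqref{eq:JS}. We show that this is true on surfaces and false in all higher dimensions, and we prove the sharp inequality which takes its place.

\subsection{The inequality}
Fix a Riemannian metric $g$ on $M$, with distance $d$, and set $d_{C^0}(\varphi,\Id)=\max_x d(x,\varphi(x))$. The choice of $g$ only affects constants, so we take $g=\omega(\cdot,J\cdot)$ for a compatible almost complex structure $J$. We write $|D\varphi|$ for the pointwise operator norm of the derivative and $\|D\varphi\|$ for its maximum. Likewise $\|\Lambda^2D\varphi\|$ is the largest factor by which $D\varphi$ multiplies the area of a tangent $2$-plane. We call
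\[
\Dil(\varphi):=\max\big\{\|D\varphi\|,\ \|\Lambda^2D\varphi\|\big\}
\]
the \emph{dilation} of $\varphi$. It equals $\|D\varphi\|$ if $n=1$ and $\|\Lambda^2D\varphi\|$ if $n\ge2$. In all cases
\[
\|D\varphi\|\le\Dil(\varphi)\le\|D\varphi\|^2 .
\]

\begin{theorem}\label{theo:main}
Let $(M,\omega)$ be a closed and connected symplectic manifold. There is a constant $C=C(M,\omega,g)$ such that every $\varphi\in\Ham(M,\omega)$ satisfies
\[
d_{C^0}(\varphi,\Id)\le C\sqrt{\gamma(\varphi)\,\Dil(\varphi)}.
\]
In particular, if $M$ is a surface, then $d_{C^0}(\varphi,\Id)\le C\sqrt{\gamma(\varphi)\,\|D\varphi\|}$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item Since $\gamma(\varphi)\le\hof{\varphi}$, all our upper bounds also hold for the Hofer norm.
\item Theorem \ref{theo:main} implies \eqref{eq:JS}. The two bounds are comparable only when $\varphi$ stretches two orthogonal directions, at some point, by factors comparable to $\|D\varphi\|$.
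\item Once $\gamma(\varphi)\Dil(\varphi)$ is small enough, one can take $C=14$; see Claim \ref{cl:local}.
\item In place of a ball, the proof uses a Floer trajectory of small energy through a given point. Such trajectories were found by Oh \cite{Oh-Duke}, and their Lagrangian analogues are combined with a monotonicity lemma in \cite{CL}. The new point is to work with the almost complex structure halfway between $J$ and $\varphi^*J$. This controls the trajectory and its image under $\varphi$ at the same time.
\end{itemize}
\end{remarks}

\subsection{Sobolev norms}
A uniform bound on the derivative is much more than is needed to pass from spectral convergence to $C^0$ convergence. Write $\|D\varphi\|_{L^p}$ for the $L^p$ norm of the function $|D\varphi|$.

\begin{theorem}\label{theo:sobolev}
Let $p>2n-1$. There is a constant $C=C(M,\omega,g,p)$ such that the following holds for every $\varphi\in\Ham(M,\omega)$.
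\begin{enumerate}
\item[(i)] If $n=1$ and $p\le\infty$, then
\[
d_{C^0}(\varphi,\Id)^2\le C\,\gamma(\varphi)^{1-\frac1p}\,\|D\varphi\|_{L^p}.
\]
\item[(ii)] If $n\ge2$ and $p<\infty$, then
\[
d_{C^0}(\varphi,\Id)^{p+1}\le C\,\gamma(\varphi)^{\frac{p+1}2-n}\,\|D\varphi\|_{L^p}^p.
\]
\end{enumerate}
\end{theorem}

For comparison, the argument of \cite{JS} combined with Morrey's inequality gives the bound $C\gamma(\varphi)^{1/2-n/p}\|D\varphi\|_{L^p}$ for $p>2n$. Theorem \ref{theo:sobolev} improves this, and it extends to the range $2n-1<p\le 2n$, where Morrey's inequality fails. Its only symplectic ingredient is the energy-capacity inequality. Taking $p=\infty$ in (i) thus gives a second, elementary, proof of Theorem \ref{theo:main} for surfaces.

\subsection{Sharpness}
Up to constants, the above bounds are attained on every manifold and for all values of the parameters, even for the Hofer norm.

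\begin{theorem}\label{theo:sharp}
There are constants $c,C>0$, depending only on $(M,\omega,g)$ and, in {\rm(ii)}, on $p$, such that the following holds for every $0<\eps\le1$.
\begin{enumerate}
\item[(i)] Let $1\le L\le A\le L^2$, with $A=L$ if $n=1$. There is $\varphi\in\Ham(M,\omega)$ with
\[
\hof{\varphi}\le C\eps,\quad \|D\varphi\|\le CL,\quad \Dil(\varphi)\le CA,\quad d_{C^0}(\varphi,\Id)\ge c\min\{1,\sqrt{\eps A}\}.
\]
\item[(ii)] Let $1\le p<\infty$ and $P\ge1$. There is $\varphi\in\Ham(M,\omega)$ with $\hof{\varphi}\le C\eps$, $\|D\varphi\|_{L^p}\le CP$ and $d_{C^0}(\varphi,\Id)\ge c\min\{1,\Delta\}$, where $\Delta>0$ is defined by
\[
\Delta^2=\eps^{1-\frac1p}P\quad\text{if }n=1,\qquad\qquad \Delta^{p+1}=\eps^{\frac{p+1}2-n}P^p\quad\text{if }n\ge2.
\]
\end{enumerate}
\end{theorem}

Take $\eps=1/A$, with $A=L$ if $n=1$ and $A=L^2$ if $n\ge2$, and let $L\to\infty$. Together with Theorem \ref{theo:main}, this shows that an inequality
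\[
d_{C^0}(\varphi,\Id)\le C\sqrt{\gamma(\varphi)}\,\|D\varphi\|^\theta
\]
holds on a surface if and only if $\theta\ge\frac12$, and in higher dimensions if and only if $\theta\ge1$. Similarly, taking $P=1$ in (ii), we see that the conditions $\gamma(\varphi_i)\to0$ and $\sup_i\|D\varphi_i\|_{L^p}<\infty$ force uniform convergence to the identity if and only if $p>2n-1$.

We do not know whether Theorem \ref{theo:main} itself has an $L^p$ version in higher dimensions.

\begin{question}
Let $p>n\ge2$. Is $d_{C^0}(\varphi,\Id)^2\le C\gamma(\varphi)^{1-n/p}\|\Lambda^2D\varphi\|_{L^p}$?
\end{question}

\subsection{Applications}
A map $\varphi$ is \emph{$C^0$ rigid} if $\varphi^{j_i}\to\Id$ uniformly for some sequence $j_i\to\infty$. Rigidity is known for exponentially Liouville pseudo-rotations of the disc \cite{Bramham} and of $\C P^n$ \cite{GG}, and for non-Brjuno pseudo-rotations of the disc of class $C^2$ \cite{AFLXZ} or $C^{1,\beta}$ \cite{WY}. Our inequalities give criteria which involve no arithmetic condition. Below, $\|\alpha\|$ is the distance from $\alpha\in\T^k=\R^k/\Z^k$ to $0$ in the maximum norm.

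Let $R:\T^k\to\Ham(M,\omega)$ be a Hamiltonian torus action. Following \cite{JS}, an \emph{Anosov-Katok pseudo-rotation} (AKPR) is a Hamiltonian diffeomorphism with finitely many periodic points which is a $C^\infty$ limit of maps $h_m^{-1}R_{\alpha_m}h_m$, with $h_m$ symplectic. It is proved in \cite{JS} that an AKPR is $C^0$ rigid if $\{\alpha_m\}$ has an exponentially Liouville limit point, and it is asked there whether this hypothesis is needed.

\begin{corollary}\label{cor:AKPR}
An AKPR $\varphi$ arising from a $\T^k$-action is $C^0$ rigid if $\Dil(\varphi^j)=o(j^{1/k})$. It is also $C^0$ rigid if $\|D\varphi^j\|_{L^p}^p=o\big(j^{(p+1-2n)/(2k)}\big)$ for some finite $p>2n-1$.
\end{corollary}

A \emph{pseudo-rotation of the disc} $\D$ is an area and orientation preserving homeomorphism which fixes the origin and has no other periodic point.

\begin{corollary}\label{cor:disc}
Let $f$ be a $C^1$ diffeomorphism of $\D$ which is a pseudo-rotation with rotation number $\alpha$, and let $1<p\le\infty$. Then
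\[
d_{C^0}(f^j,\Id)^2\le C\,\|j\alpha\|^{1-\frac1p}\,\|Df^j\|_{L^p}\qquad(j\ge1).
\]
Hence $f$ is $C^0$ rigid if $\|Df^j\|_{L^p}=o(j^{1-1/p})$, and in particular if $\|Df^j\|=o(j)$.
\end{corollary}

For arbitrary $\alpha$, the displacement estimate of \cite{AFLXZ} gives rigidity when $\|Df^j\|=o(\sqrt j)$. Some hypothesis is necessary in Corollary \ref{cor:disc}, since non-rigid $C^1$ pseudo-rotations exist \cite{LWY,WY}.

\section{Preliminaries}\label{sec:prelim}

We fix notation and state the results from symplectic topology that we use.

\subsection{The Hofer and spectral metrics}
A Hamiltonian $H$ generates the flow $\phi_H^t$ of the vector field given by $\omega(X_H,\cdot)=-dH_t$. We write $\overline H$ and $H\#G$ for the usual generators of $(\phi_H^t)^{-1}$ and $\phi^t_H\phi^t_G$. The Hofer norm $\hof\varphi$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over all $H$ with $\phi_H^1=\varphi$.

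For non-degenerate $H$, the Floer complex is generated by capped $1$-periodic orbits and is filtered by action. Its homology is identified with the quantum homology of $M$. The spectral invariant $c(a,H)$ of a class $a\neq0$ is the infimum, over all cycles representing $a$, of the largest action occurring in the cycle. It extends to all $H$ by continuity, and
\[
\gamma(\varphi)=\inf\big\{c([M],H)+c([M],\overline H)\ :\ \phi_H^1=\varphi\big\}.
\]
Both $\gamma$ and $\hof{\cdot}$ are conjugation invariant norms, and $\gamma\le\hof{\cdot}$; see \cite{HZ,Oh-construction,Oh-Duke}. The energy-capacity inequality \cite{Usher} states that
\begin{equation}\label{eq:ec}
\pi r^2\le\gamma(\varphi)
\end{equation}
whenever $\varphi$ displaces a symplectically embedded closed ball of radius $r$.

\subsection{Floer trajectories through a point}
We rely on two standard properties of Floer homology.
\begin{enumerate}
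\item[(F1)] $c(a*b,H\#G)\le c(a,H)+c(b,G)$, and $c([pt],0)=0$.
\item[(F2)] For $x\in M$, quantum multiplication by $[pt]$ is induced by a chain map, the cap product, which counts Floer trajectories $u:\R\times S^1\to M$ with $u(0,0)=x$.
\end{enumerate}
For semi-positive manifolds, see \cite{PSS} and \cite[Chapter 12]{MS}. On a general closed manifold the counts are virtual, as they already are in the definition of $\gamma$; see \cite{LT,Lu,Oh-construction}. About these counts we need only that a non-zero coefficient forces the compactified moduli space to be non-empty.

The next statement is essentially Oh's existence theorem \cite[Theorem 5.4]{Oh-Duke}, which is proved there in the strongly semi-positive setting. We include its derivation from (F1) and (F2).

\begin{proposition}[Oh]\label{prop:floer}
Let $\varphi\in\Ham(M,\omega)$ be non-degenerate and let $E>\gamma(\varphi)$. Let $(J_t)_{t\in\R}$ be a smooth family of compatible almost complex structures with $J_{t+1}=\varphi^*J_t$. Suppose that no $J_t$ admits a non-constant holomorphic sphere of area at most $E$. Then for every $x\in M$ there is a smooth map $v:\R^2\to M$ such that
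\begin{equation}\label{eq:floer}
\partial_sv+J_t\partial_tv=0,\qquad \varphi(v(s,t+1))=v(s,t),\qquad v(0,0)=x,
\end{equation}
and
\begin{equation}\label{eq:energy}
\int_{\R\times[-\frac12,\frac12]}v^*\omega=\int_\R\int_{-1/2}^{1/2}\omega(\partial_tv,J_t\partial_tv)\,dt\,ds\le E.
\end{equation}
\end{proposition}

\begin{proof}
Choose a $1$-periodic $H$ generating $\varphi$, and $\eta>0$, with $c([M],H)+c([M],\overline H)+\eta\le E$. The family $\widehat J_t=(\phi_H^t)_*J_t$ is $1$-periodic, and we use it in Floer's equation.

Take a cycle representing $[M]$ whose orbits all have action at most $c([M],H)+\eta$. Its image under the cap product represents $[pt]$. The image therefore contains an orbit of action at least $c([pt],H)$, and by (F1) we have $c([pt],H)\ge-c([M],\overline H)$. Hence the cap product has a non-zero coefficient between two capped orbits whose actions differ by at most $E$.

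It follows that there is a broken Floer trajectory of total energy at most $E$, possibly with sphere bubbles, whose marked point is sent to $x$. (If the count is defined only for generic data, approximate $(\widehat J,x)$ by generic data and apply Gromov--Floer compactness.) Non-constant bubbles are excluded by hypothesis. So some component is a solution $u$ of Floer's equation with $u(0,0)=x$ and energy at most $E$. The map $v(s,t)=(\phi_H^t)^{-1}(u(s,t))$ has the required properties.
\end{proof}

\subsection{Riemannian conventions}
Since $g$ is compatible with $\omega$, symplectomorphisms preserve the Riemannian volume, and the singular values of $D\varphi_x$ come in pairs $\lambda,\lambda^{-1}$. In particular $|D\varphi|\ge1$ and $|D\varphi^{-1}_{\varphi(x)}|=|D\varphi_x|$.

Let $B(x,r)$ denote the open metric ball. By compactness we can fix $r_0>0$, smaller than the injectivity radius, such that for every $x\in M$:
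\begin{itemize}
\item on $B(x,r_0)$, normal coordinates change lengths of tangent vectors by a factor of at most $2$, and so does some Darboux chart centered at $x$;
\item $\vol B(x,r_0)<\frac12\vol M$.
\end{itemize}
The letters $c$ and $C$ denote positive constants, which may change from line to line and depend only on $(M,\omega,g)$ and $p$.

\section{Proof of the inequality}\label{sec:main}

Theorem \ref{theo:main} reduces to the following statement.

\begin{claim}\label{cl:local}
If $\gamma(\varphi)\Dil(\varphi)<r_0^2/4$, then $d_{C^0}(\varphi,\Id)\le14\sqrt{\gamma(\varphi)\Dil(\varphi)}$.
\end{claim}

Indeed, when the hypothesis of the claim fails, we have
\[
d_{C^0}(\varphi,\Id)\le\diam M\le\frac{2\diam M}{r_0}\sqrt{\gamma(\varphi)\Dil(\varphi)}.
\]
We prove two lemmas and then the claim. Throughout this section, $K:=\sqrt{\Dil(\varphi)}$.

Let $\Sigma$ be a compact connected Riemann surface, possibly with boundary. We call $w:\Sigma\to M$ a \emph{$K$-controlled curve} if it is holomorphic for some compatible almost complex structure and its area form with respect to $g$ is pointwise at most $K\,w^*\omega$.

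\subsection{Halfway between $J$ and $\varphi^*J$}
Define an automorphism $Q$ of $TM$ by $\varphi^*g=g(Q\cdot,\cdot)$. At each point, $Q=(D\varphi)^TD\varphi$ is symmetric, positive definite and symplectic. The same is then true of its real powers, which depend smoothly on the point. Thus, for $\beta\in[0,1]$,
\[
J^{(\beta)}:=JQ^\beta
\]
is a compatible almost complex structure with associated metric $g_\beta=g(Q^\beta\cdot,\cdot)$. We have $J^{(0)}=J$ and $J^{(1)}=\varphi^*J$. Write $|\cdot|_\beta$ for the norm of $g_\beta$.

\begin{lemma}\label{lem:half}
Let $\xi$ be a tangent vector and let $w:\Sigma\to M$ be $J^{(\beta)}$-holomorphic.
\begin{enumerate}
\item[(i)] If $\beta\le\frac12$, then $|\xi|_g\le K|\xi|_\beta$, and $w$ is $K$-controlled.
\item[(ii)] If $\beta\ge\frac12$, then $|D\varphi\,\xi|_g\le K|\xi|_\beta$, and $\varphi\circ w$ is $K$-controlled.
\end{enumerate}
\end{lemma}

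\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_{2n}$ be the singular values of $D\varphi_x$. This list is invariant under inversion. So the identity map $(T_xM,g_\beta)\to(T_xM,g_{\beta'})$ has singular values $\lambda_i^{|\beta-\beta'|}$. If $|\beta-\beta'|\le\frac12$, it multiplies lengths by at most $\lambda_1^{1/2}\le K$ and areas by at most $(\lambda_1\lambda_2)^{1/2}\le K$.

The $g_\beta$-area form of $w$ is $w^*\omega$, and $w^*\omega=(\varphi\circ w)^*\omega$. Taking $\beta'=0$ gives (i). Taking $\beta'=1$ gives (ii), because $g_1=\varphi^*g$.
\end{proof}

\subsection{Monotonicity}
The next lemma follows the usual proof of monotonicity for holomorphic curves (see \cite{Sikorav}). What matters for us is that this proof involves the almost complex structure only through a comparison of areas.

\begin{lemma}\label{lem:mono}
Let $w:\Sigma\to M$ be a non-constant $K$-controlled curve with $\int w^*\omega\le E$, where $2K\sqrt E<r_0$. Then $\partial\Sigma\ne\emptyset$, and every point of $w(\Sigma)$ lies within distance $2K\sqrt E$ of $w(\partial\Sigma)$.
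\end{lemma}

\begin{proof}
Suppose not. Then there are $y\in w(\Sigma)$ and $r\in(2K\sqrt E,r_0]$ such that $B(y,r)$ misses $w(\partial\Sigma)$. Let $h=d(y,w(\cdot))$. For $0<t<r$, let $a(t)$ be the $g$-area of the restriction of $w$ to $\Sigma_t=\{h\le t\}$.

We have $a(t)>0$. Indeed, $dw$ cannot vanish identically on $\{h<t\}$, since $w^{-1}(y)$ would then be open and closed, and $dw$ has rank two wherever it is non-zero.

For a regular value $t$ of $h$, the boundary of $\Sigma_t$ is a finite, possibly empty, union of circles. Let $\ell(t)$ be the total $g$-length of their images. A loop of Euclidean length $l$ in $\R^{2n}$ bounds symplectic area at most $l^2/4\pi$. Applying this and Stokes' theorem in the Darboux chart at $y$, we get
\[
a(t)\le K\int_{\Sigma_t}w^*\omega\le K\ell(t)^2 .
\]
Since $d(y,\cdot)$ is $1$-Lipschitz, the coarea formula gives $a'(t)\ge\ell(t)$ for almost every $t$. So the non-decreasing function $\sqrt a$ has derivative at least $1/(2\sqrt K)$ almost everywhere, and hence $a(t)\ge t^2/(4K)$. But $a(t)\le KE$. Letting $t\to r$ gives $r\le2K\sqrt E$, a contradiction.
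\end{proof}

\begin{proof}[Proof of Claim \ref{cl:local}]
The quantities $d_{C^0}$, $\gamma$ and $\Dil$ vary continuously under $C^\infty$-small perturbations of a generating Hamiltonian, so we may assume that $\varphi$ is non-degenerate. Fix $x\in M$ and $E>\gamma(\varphi)$ with $2K\sqrt E<r_0$. It suffices to show that $d(x,\varphi(x))\le14K\sqrt E$.

\medskip\noindent\emph{Step 1: a trajectory through $x$.}
Choose a smooth non-decreasing function $\beta:[-\frac12,\frac12]\to[0,1]$ which equals $0$ near $-\frac12$, equals $\frac12$ on $[-\frac14,\frac14]$, and equals $1$ near $\frac12$. Put $J_t=J^{(\beta(t))}$ for $|t|\le\frac12$. The rule $J_{t+1}=\varphi^*J_t$ extends this to a smooth family over $\R$.

If $|t|\le\frac12$ and $w$ is a $J_t$-holomorphic sphere, then one of $w$ and $\varphi\circ w$ is $K$-controlled, by Lemma \ref{lem:half}. By Lemma \ref{lem:mono}, $w$ is either constant or of area greater than $E$. The same follows for all $t\in\R$ by composing with powers of $\varphi$. Proposition \ref{prop:floer} therefore provides a map $v$ satisfying \eqref{eq:floer} and \eqref{eq:energy}.

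\medskip\noindent\emph{Step 2: a nearly fixed point on the trajectory.}
By \eqref{eq:energy}, there is $s_0\in(-\frac18,\frac18)$ with
\[
\int_{-1/2}^{1/2}|\partial_tv(s_0,t)|^2_{\beta(t)}\,dt\le4E.
\]
Let $y=v(s_0,0)$. Consider the path $v(s_0,t)$ for $t\in[-\frac12,0]$ and the path $\varphi(v(s_0,t))$ for $t\in[0,\frac12]$. They share the endpoint $v(s_0,-\frac12)=\varphi(v(s_0,\frac12))$, and their other endpoints are $y$ and $\varphi(y)$. Apply Lemma \ref{lem:half}(i) to the first path and Lemma \ref{lem:half}(ii) to the second. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:y}
d(y,\varphi(y))\le K\int_{-1/2}^{1/2}|\partial_tv(s_0,t)|_{\beta(t)}\,dt\le2K\sqrt E.
\end{equation}

\medskip\noindent\emph{Step 3: a disc which is small both before and after applying $\varphi$.}
Let $D_\rho\subset\R^2$ be the closed disc of radius $\rho$ about the origin. On $D_{1/4}$ the map $v$ is $J^{(1/2)}$-holomorphic. Let $l(\rho)$ be the $g_{1/2}$-length of $v|_{\partial D_\rho}$. The classical length--area argument, in polar coordinates $(\rho,\theta)$, gives
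\[
E\ge\int_{1/8}^{1/4}\int_0^{2\pi}|\partial_\theta v|^2_{1/2}\,d\theta\,\frac{d\rho}\rho\ge\int_{1/8}^{1/4}\frac{l(\rho)^2}{2\pi\rho}\,d\rho .
\]
As $2\pi/\log2<16$, some $\rho\in[\frac18,\frac14]$ has $l(\rho)\le4\sqrt E$.

Both parts of Lemma \ref{lem:half} apply when $\beta=\frac12$. So each of the maps $v|_{D_\rho}$ and $\varphi\circ v|_{D_\rho}$ is a $K$-controlled curve of symplectic area at most $E$. Each has a boundary loop of $g$-length at most $4K\sqrt E$, hence of diameter at most $2K\sqrt E$. By Lemma \ref{lem:mono}, the image of each map has diameter at most $6K\sqrt E$.

The disc $D_\rho$ contains $(0,0)$ and $(s_0,0)$. Therefore $d(x,y)$ and $d(\varphi(x),\varphi(y))$ are both at most $6K\sqrt E$. Adding \eqref{eq:y}, we obtain $d(x,\varphi(x))\le14K\sqrt E$. This proves the claim, and with it Theorem \ref{theo:main}.
\end{proof}

\section{Proofs of the Sobolev inequalities}\label{sec:sobolev}

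In this section we prove Theorem \ref{theo:sobolev}. We may assume $\varphi\ne\Id$. Choose $x_0$ with $d(x_0,\varphi(x_0))=d_{C^0}(\varphi,\Id)$, and set
\[
\delta:=\min\Big\{\frac14,\frac{r_0}{\diam M}\Big\}\cdot d_{C^0}(\varphi,\Id).
\]
Then $\delta\le r_0$ and $d(x_0,\varphi(x_0))\ge4\delta$. It is enough to prove the inequalities with $\delta$ in place of $d_{C^0}(\varphi,\Id)$.

\subsection{Surfaces}\label{sec:surfaces}
Here we replace the round ball of \cite{AFLXZ,JS} by a displaced set adapted to $\varphi$.

\begin{proof}[Proof of Theorem \ref{theo:sobolev}(i)]
Let
\[
h(y)=\max\big\{d(y,x_0),\,d(\varphi(y),\varphi(x_0))\big\},
\]
and let $\Omega$ be the component of $\{h<\delta\}$ containing $x_0$. Since $\Omega\subset B(x_0,\delta)$ and $\varphi(\Omega)\subset B(\varphi(x_0),\delta)$, the set $\Omega$ is displaced by $\varphi$.

Being open and connected, $\Omega$ contains smooth closed discs of area arbitrarily close to its own: fill most of it with finitely many disjoint discs and join them by thin bands. By Moser's theorem such a disc is symplectomorphic to a round one. So \eqref{eq:ec} gives $\area(\Omega)\le\gamma(\varphi)$. We claim that
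\begin{equation}\label{eq:omega}
\int_\Omega|D\varphi|\ge\frac{\delta^2}8 .
\end{equation}
By H\"older's inequality, this implies $\delta^2\le8\,\gamma(\varphi)^{1-1/p}\|D\varphi\|_{L^p}$, as required.

To prove \eqref{eq:omega}, follow a path from $x_0$ to $\varphi(x_0)$ until the first point $y_*$ at which $h=\delta/2$. This gives a path $\sigma\subset\Omega$ on which $h\le\delta/2$. Replacing $(\varphi,x_0,\Omega)$ by $(\varphi^{-1},\varphi(x_0),\varphi(\Omega))$ does not change the integral in \eqref{eq:omega} and interchanges the two distances defining $h$. So we may assume that $d(y_*,x_0)=\delta/2$.

For $0<t<\delta/2$, the circle $S_t=\partial B(x_0,t)$ meets $\sigma$ at some point $y_t$. If $S_t\subset\Omega$, then
\[
\int_{S_t\cap\Omega}|D\varphi|\ge\operatorname{length}(S_t)\ge t.
\]
Otherwise an arc of $S_t\cap\Omega$ runs from $y_t$ to a point $y'\in\partial\Omega$. There $h(y')=\delta$ while $d(y',x_0)=t<\delta$, so $d(\varphi(y'),\varphi(x_0))=\delta$. The image of the arc thus has length at least $\delta/2$, and again $\int_{S_t\cap\Omega}|D\varphi|\ge t$. Integrating over $t\in(0,\delta/2)$ gives \eqref{eq:omega}.
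\end{proof}

\subsection{Higher dimensions}
We use a device familiar from quasiconformal theory \cite{Gehring}. The oscillation of a homeomorphism on a ball is controlled by its oscillation on the boundary sphere, where Morrey's inequality holds as soon as $p>2n-1$.

\begin{lemma}\label{lem:max}
Let $t,r\le r_0$. If $\varphi(\partial B(x,t))\subset B(y,r)$, then $\varphi(B(x,t))\subset B(y,r)$.
\end{lemma}

\begin{proof}
The set $M\setminus B(y,r)$ is connected and misses the boundary of $\varphi(B(x,t))$. So it is either contained in $\varphi(B(x,t))$ or disjoint from it. The first case is impossible, because $\vol(M\setminus B(y,r))>\frac12\vol M>\vol\varphi(B(x,t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sobolev}(ii)]
Put $R=2\sqrt{\gamma(\varphi)}$. We must show that
\begin{equation}\label{eq:goal}
\int_M|D\varphi|^p\ge c\,\delta^{p+1}R^{2n-1-p}.
\end{equation}
If $\delta\le100R$, then $\delta^{p+1}R^{2n-1-p}\le C\delta^{2n}\le C$, and \eqref{eq:goal} follows from $|D\varphi|\ge1$. Assume from now on that $\delta>100R$.

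We first find many points which are moved far. For $0<t\le\delta/2$, the sphere $\partial B(x_0,t)$ contains a point $y$ with $d(y,\varphi(y))\ge\delta/2$. Otherwise its image would lie in $B(x_0,\delta)$, and Lemma \ref{lem:max} would give $\varphi(x_0)\in B(x_0,\delta)$. Choose such a point $y_j$ for $t=4jR$, where $1\le j\le N:=\lfloor\delta/(8R)\rfloor$. The balls $B(y_j,2R)$ are pairwise disjoint, and $N\ge\delta/(16R)$.

Fix $j$. The ball $B(y_j,R)$ contains a closed symplectic ball of radius $R/3$, and $\pi R^2/9>\gamma(\varphi)$. By \eqref{eq:ec}, there is $z\in B(y_j,R)$ with $\varphi(z)\in B(y_j,R)$. Hence
\[
d(\varphi(z),\varphi(y_j))\ge\delta/2-R>2\delta/5 .
\]
Let $R<s<2R$ and pick $q\in\partial B(y_j,s)$. The image $\varphi(B(y_j,s))$ contains $\varphi(z)$ and $\varphi(y_j)$, so it is not contained in $B(\varphi(q),\delta/5)$. By Lemma \ref{lem:max}, neither is $\varphi(\partial B(y_j,s))$.

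Thus the Lipschitz function $d(\varphi(\cdot),\varphi(q))$ has oscillation at least $\delta/5$ on $\partial B(y_j,s)$. Its gradient is bounded by $|D\varphi|$. Morrey's inequality on this sphere, which has dimension $2n-1<p$, yields
\[
(\delta/5)^p\le Cs^{p-2n+1}\int_{\partial B(y_j,s)}|D\varphi|^p .
\]
Integrating over $s\in(R,2R)$, we find $\int_{B(y_j,2R)}|D\varphi|^p\ge c\,\delta^pR^{2n-p}$. Summing over the $N$ disjoint balls proves \eqref{eq:goal}.
\end{proof}

\section{Proof of sharpness}\label{sec:sharp}

All the examples in Theorem \ref{theo:sharp} come from one family of integrable maps. They move points along a thin annulus in the first complex coordinate, and they are cut off in small discs in the other coordinates. The Hofer norm turns out to be bounded by the area of these discs, which can be much smaller than the oscillation of the Hamiltonian.

\begin{lemma}\label{lem:examples}
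There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $1\le\mu\le L$, with $\mu=1$ if $n=1$. Put $b=\delta^2/L$ and $a=b/\mu$. Then there is $\varphi\in\Ham(M,\omega)$ such that:
\begin{enumerate}
\item[(i)] $d_{C^0}(\varphi,\Id)\ge c\delta$, and the support of $\varphi$ has volume at most $Cba^{n-1}$;
\item[(ii)] $\|D\varphi\|\le CL$ and $\Dil(\varphi)\le C\mu L$;
\item[(iii)] $\hof\varphi\le Ca$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a closed Darboux ball $B\subset M$, viewed as a ball about the origin in $\C^n$, of radius $20n\delta_0$. On $B$ the metric $g$ is equivalent to the Euclidean one, so we may compute with the latter. Write $z_j=x_j+iy_j=r_je^{i\theta_j}$ and $I_j=r_j^2/2$.

Choose $\kappa,\chi\in C_c^\infty((-1,1))$ with $\kappa'(0)=\pi$ and $\chi=1$ near $0$. Let
\[
H=F(I_1,\dots,I_n):=b\,\kappa\Big(\frac{I_1-2\delta^2}b\Big)\prod_{j=2}^n\chi\Big(\frac{I_j}a\Big),\qquad\varphi=\phi_H^1 .
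\]
Then $\varphi$ preserves each $r_j$ and adds $\partial F/\partial I_j$ to $\theta_j$.

\medskip\noindent\emph{Proof of (i).}
The point $(2\delta,0,\dots,0)$ is sent to $(-2\delta,0,\dots,0)$. The support of $H$ lies in
\[
S=\{|I_1-2\delta^2|\le b,\ \ I_j\le a\text{ for }j\ge2\},
\]
which has volume $2(2\pi)^nba^{n-1}$. Note that on $S$ we have $r_1\le\sqrt6\,\delta$, and $r_j\le\sqrt{2a}\le\sqrt2\,\delta$ for $j\ge2$.

\medskip\noindent\emph{Proof of (ii).}
By continuity, it suffices to consider points of $S$ where no $r_j$ vanishes. In the orthonormal frames $(\partial_{r_j},r_j^{-1}\partial_{\theta_j})$ we have
\[
D\varphi=\begin{pmatrix}\mathbf 1&0\\W&\mathbf 1\end{pmatrix},\qquad W_{jl}=r_jr_l\frac{\partial^2F}{\partial I_j\partial I_l}.
\]
Differentiating in $I_1$ costs a factor $C/b$, and differentiating in $I_j$ for $j\ge2$ costs a factor $C/a$. Hence $|W_{jl}|\le C\tau_j\tau_l$, where
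\[
\tau_1=\delta/\sqrt b=\sqrt L,\qquad\tau_j=\sqrt{b/a}=\sqrt\mu\quad(j\ge2).
\]
In other words $W=TW'T$, with $T=\operatorname{diag}(\tau_1,\dots,\tau_n)$ and $\|W'\|\le C$.

Let $\sigma_1\ge\sigma_2$ be the two largest singular values of $W$, with $\sigma_2=0$ if $n=1$. Then $\sigma_1\le C\|T\|^2=CL$ and $\sigma_1\sigma_2\le C\|\Lambda^2T\|^2\le C\mu L$. By Weyl's inequality, the two largest singular values of $D\varphi$ are at most $1+\sigma_1$ and $1+\sigma_2$. This gives (ii).

\medskip\noindent\emph{Proof of (iii).}
If $n=1$, then $a=b$ and $|H|\le Ca$, so we are done. For $n\ge2$ we use Sikorav's trick; see \cite[Chapter 5]{HZ} and \cite{BIP}.

Let $N=\lceil\mu\rceil$ and $\psi=\phi^1_{H/N}$. Then $\varphi=\psi^N$ and $|H/N|\le Ca$. The translates of $S$ by $3j\sqrt a$ in the $y_2$ direction, for $0\le j\le N-1$, are pairwise disjoint. Since $3N\sqrt a\le6\mu\sqrt a\le6\delta$, they lie in the convex set
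\[
V=\{|x_2|\le\sqrt{2a},\ |z|\le10n\delta\}.
\]
Choose a cutoff $\eta$ with values in $[0,1]$, equal to $1$ near $V$ and supported in the interior of $B\cap\{|x_2|\le2\sqrt a\}$. Let $f$ be the time-one map of $3\sqrt a\,x_2\,\eta$. Then $\hof f\le12a$, and the sets $f^j(S)$ for $0\le j\le N-1$ are exactly the above translates.

The maps $\psi_j=f^j\psi f^{-j}$, $0\le j\le N-1$, have disjoint supports, so they commute. Set
\[
\Psi=\prod_{j=0}^{N-1}\psi_j,\qquad\Theta=\prod_{j=0}^{N-1}\psi_j^{N-1-j}.
\]
The map $\Psi$ is generated by a sum of disjointly supported copies of $H/N$, so $\hof\Psi\le Ca$. Moreover $f\Theta f^{-1}=\prod_{j=1}^{N-1}\psi_j^{N-j}$, and hence
\[
\Theta f\Theta^{-1}f^{-1}=\psi_0^{N-1}\prod_{j=1}^{N-1}\psi_j^{-1}=\varphi\,\Psi^{-1}.
\]
By conjugation invariance, $\hof\varphi\le2\hof f+\hof\Psi\le Ca$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
For (i), apply Lemma \ref{lem:examples} with $\mu=A/L$ and $\delta=\delta_0\min\{1,\sqrt{\eps A}\}$. Then $a=\delta^2/A\le\delta_0^2\eps$, and all four estimates follow.

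For (ii), put $\rho=\min\{1,\Delta\}$ and $\delta=\delta_0\rho$. Since $\eps\le1\le P$, we have $\rho\ge\sqrt\eps$. Choose
\[
\mu=1,\ \ L=\rho^2/\eps\quad\text{if }n=1,\qquad\qquad\mu=L=\rho/\sqrt\eps\quad\text{if }n\ge2 .
\]
In both cases $a=\delta_0^2\eps$, so $\hof\varphi\le C\eps$ and $d_{C^0}(\varphi,\Id)\ge c\rho$. Finally,
\[
\|D\varphi\|_{L^p}^p\le\vol M+CL^pba^{n-1}.
\]
The last term is at most $C\rho^{2p}\eps^{1-p}$ if $n=1$, and at most $C\rho^{p+1}\eps^{n-(p+1)/2}$ if $n\ge2$. Since $\rho\le\Delta$, it is at most $CP^p$ in both cases.
\end{proof}

\begin{remark}
Bounds on the higher exterior powers of $D\varphi$ would not improve Theorem \ref{theo:main}. To see this, replace $\chi(I_j/a)$ by $\chi(I_j/\delta^2)$ for $j\ge3$ in the definition of $H$. Then $\tau_j\le1$ for $j\ge3$, and the proof of Lemma \ref{lem:examples}(ii) gives $\|\Lambda^kD\varphi\|\le C\mu L$ for every $k$. The estimates for $d_{C^0}$ and for the Hofer norm are unaffected.
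\end{remark}

\section{Proofs of the rigidity results}\label{sec:rigidity}

We use Dirichlet's theorem: for every $\alpha\in\T^k$ there are infinitely many $j\ge1$ with $\|j\alpha\|\le j^{-1/k}$.

\subsection{Anosov-Katok pseudo-rotations}

\begin{proof}[Proof of Corollary \ref{cor:AKPR}]
Let $\alpha$ be a limit point of $\{\alpha_m\}$. It is shown in \cite[Section 4]{JS} that $\hof{\varphi^j}=\hof{R_{j\alpha}}\le C'\|j\alpha\|$ for all $j$, where $C'$ depends only on the action. Hence $\gamma(\varphi^j)\le C'j^{-1/k}$ for infinitely many $j$. Along these $j$, the first hypothesis gives $\varphi^j\to\Id$ uniformly, by Theorem \ref{theo:main}. The second hypothesis gives the same conclusion, by Theorem \ref{theo:sobolev}.
\end{proof}

\subsection{Pseudo-rotations of the disc}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
The iterate $f^j$ is a pseudo-rotation with rotation number $j\alpha$. By \cite[Lemma 3.1]{AFLXZ}, every topological disc displaced by $f^j$ has area at most $\|j\alpha\|\area(\D)$.

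Repeat the argument of Section \ref{sec:surfaces} on $\D$, with the Euclidean metric, $\varphi=f^j$ and $\delta=\frac14d_{C^0}(f^j,\Id)\le\frac12$. That argument only requires $\varphi$ to be $C^1$. The interior part of $\Omega$ is connected, so the above bound, used in place of \eqref{eq:ec}, gives $\area(\Omega)\le\pi\|j\alpha\|$. The circles $S_t$ are replaced by their intersections with $\D$. These are connected and have length at least $t$, so \eqref{eq:omega} still holds. We obtain
\[
d_{C^0}(f^j,\Id)^2\le128\,(\pi\|j\alpha\|)^{1-\frac1p}\,\|Df^j\|_{L^p}.
\]
The rigidity statement follows by restricting to those $j$ with $\|j\alpha\|\le1/j$.
\end{proof}

\end{document}
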